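\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\g}{\gamma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cls}[1]{\overline{#1}}

\begin{document}

\title[Entailment among probabilistic implications]{Entailment Among
Probabilistic Implications Without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probabilistic implication holds in a dataset if the conditional
probability of its consequent, given its antecedent, reaches a fixed
threshold. Atserias, Balc\'azar and Piceno used linear programming
duality to characterize when several such implications entail another,
relative to a set of classical implications. We give a short,
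self-contained proof of their characterizations in full generality.
It rests on one observation: if no premise is superfluous, then a
dataset that satisfies all the premises, one of them strictly, also
satisfies the conclusion strictly. At low and at high thresholds the
rest is counting; the remaining thresholds take, in addition, one
minimization of a sum of squares. The proof also shows that entailment
at high thresholds is decidable in polynomial time, which answers a
question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

Rules extracted from data usually have exceptions. The simplest way to
allow for them is to accept $X\to Y$ when, among the records that have
all the attributes in $X$, a fraction at least $\g$ also have those
in~$Y$. Such rules are known as partial implications~\cite{Lux} or as
association rules~\cite{AIS}. A dataset tends to satisfy very many of
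them, so one wants to know which follow from others. The familiar
inference rules for classical implications are mostly unsound here.
Still, there are genuine inferences that need several premises.

\begin{exa}[\cite{Bal}]
For $\g\geq 1/2$, the rules $A\to BC$ and $A\to BD$ entail $ACD\to B$.
To see why, note that a record containing $ACD$ counts either for all
three rules or against all three. Hence, if the premises held and the
conclusion failed, the other records would have to give both premises
a confidence above $\g$. But any of those records that counts for one
premise counts against the other, so the two confidences add up to at
most~$1$.
\end{exa}

Balc\'azar~\cite{Bal} characterized entailment from at most two
premises. Atserias and Balc\'azar~\cite{AB} did so for any number $k$
of premises, and Atserias, Balc\'azar and Piceno~\cite{ABP} extended
the result to entailment relative to classical implications. Their
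answer has three parts:

\smallskip
1/ if $\g<1/k$, one premise is always enough (Theorem~\ref{th:low}
below);

2/ if $\g\geq(k-1)/k$, entailment amounts to three set-theoretic
conditions on some subset of the premises (Theorem~\ref{th:high});

3/ for arbitrary $\g$, it amounts to the same three conditions together
with a lower bound on $\g$ (Theorem~\ref{th:all}).
\smallskip

\noindent
The last two are the main results. The only proofs of them that we
know, those of \cite{AB,ABP}, translate the entailment into a linear
program and analyze the solutions of its dual.

We prove all three by reasoning about datasets directly. Sufficiency
follows the example above. For necessity, we start from a minimal set
of premises. Each premise then comes with a dataset showing that it
cannot be dropped. We never need to know what that dataset looks like:
its mere existence gives Lemma~\ref{lem:strict}, and the three
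set-theoretic conditions follow by applying that lemma to datasets with
at most two distinct records. No earlier result is assumed.

As a by-product, entailment for $\g\geq(k-1)/k$ is decidable in
polynomial time (Corollary~\ref{cor:poly}). In \cite[Section~7]{ABP}
the problem is placed in NP, and it is asked whether it is NP-hard or
polynomial.

\section{Preliminaries and notation}

Attributes are the elements of $[n]=\{1,\ldots,n\}$, and $XY$ stands
for $X\cup Y$. Throughout the paper we fix a set $\B$ of classical
implications, a confidence parameter $\g\in(0,1)$, and partial
implications $X_i\to Y_i$ for $0\leq i\leq k$, where $k\geq1$; all of
these are arbitrary. We call $X_0\to Y_0$ the \emph{conclusion} and the
others the \emph{premises}, and we refer to premises by their indices.

\subsection{Classical implications and closures}

A set $Z\subseteq[n]$ is \emph{closed} if, for each implication
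$X\Rightarrow Y$ in $\B$, the inclusion $X\subseteq Z$ implies
$Y\subseteq Z$. The set $[n]$ is closed, and so are intersections of
closed sets. Thus each $X$ has a least closed superset $\cls{X}$, and a
closed set contains $X$ if and only if it contains~$\cls{X}$. Relative
entailment only concerns data that obey $\B$, so \emph{transaction}
will always mean closed set.

\subsection{Partial implications}

A transaction $Z$ \emph{covers} $X\to Y$ if $X\subseteq Z$. In that
case it \emph{witnesses} the rule if $Y\subseteq Z$, and
\emph{violates} it otherwise. A \emph{dataset} $\D$ assigns a
non-negative integer multiplicity to each transaction. We write
datasets as linear combinations of transactions. The \emph{support}
$s_\D(X)$ is the total multiplicity of the transactions containing $X$,
and $\D$ \emph{avoids} $X$ if $s_\D(X)=0$. The \emph{slack} of
$X_i\to Y_i$ in $\D$ is
\[
w_i(\D)=s_\D(X_iY_i)-\g\,s_\D(X_i),
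\]
and $\D$ \emph{satisfies} the rule if $w_i(\D)\geq0$. Slack is linear
in $\D$. For a single transaction, $w_i(Z)$ is $1-\g$, $-\g$ or $0$,
according as $Z$ witnesses, violates or does not cover the rule.

For $L\subseteq[k]$ let $\Sigma_L=\{X_i\to Y_i:i\in L\}$. A
\emph{counterexample} for $L$ is a dataset that satisfies $\Sigma_L$
but not the conclusion. If there is none, we write
$\B,\Sigma_L\models_\g X_0\to Y_0$ and say that $L$ \emph{entails} the
conclusion. It does so \emph{properly} if no proper subset of $L$ does.
Clearly $[k]$ entails the conclusion if and only if some
$L\subseteq[k]$ does so properly.

The empty set entails the conclusion exactly when
$Y_0\subseteq\cls{X_0}$. Indeed, in that case no transaction violates
the conclusion, and otherwise $\cls{X_0}$ alone is a counterexample.

From now on we allow non-negative real multiplicities. This does not
change the notion of entailment:

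\begin{lem}
If $L$ has a counterexample with real multiplicities, then it has one
with integer multiplicities.
\end{lem}

\begin{proof}
Adding $\varepsilon\cdot[n]$ raises every slack by $\varepsilon(1-\g)$.
For small $\varepsilon>0$, the premises in $L$ now have positive slack
and the conclusion still has negative slack. These strict inequalities
survive a sufficiently close rational approximation of the
multiplicities. Clear denominators.
\end{proof}

\section{Previous work and the basic lemmas}

\subsection{The linear programming proof}

Adapting a result of Paris and Simmonds~\cite{PS}, the proof in
\cite{ABP} first shows, by duality, that $[k]$ entails the conclusion
if and only if there are $\lambda_i\geq0$ with
$\sum_i\lambda_iw_i(Z)\leq w_0(Z)$ for all transactions $Z$. It then
establishes four estimates for this sum and seven properties of the
multipliers and the sets involved. Each main theorem is completed by
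its own case analysis on $Z$; the general one also uses an
accumulation-point argument to show that a certain infimum is attained.

We replace this machinery by the three lemmas below. From \cite{ABP}
we keep the definitions, the weights $w_i(Z)$, and the choice of test
sets such as $\cls{X_0}$ and $\cls{X_0Y_i}$. Lemma~\ref{lem:strict} is
the counterpart, for datasets, of the fact used there that proper
entailments have positive multipliers. Counterexamples made by
repeating a few transactions many times appear in \cite{Bal}, where
they are designed case by case for two premises.

\subsection{Properties of proper entailments}

\begin{lem}\label{lem:strict}
Let $L$ entail the conclusion properly. If $\D$ satisfies $\Sigma_L$
and $w_j(\D)>0$ for some $j\in L$, then $w_0(\D)>0$.
\end{lem}

\begin{proof}
Take a counterexample $\E$ for $L\setminus\{j\}$. For large $N$, the
dataset $\E+N\D$ satisfies all of $\Sigma_L$, and hence the conclusion.
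So $Nw_0(\D)\geq-w_0(\E)>0$.
\end{proof}

Call premise $i$ \emph{admissible} if $X_i\subseteq\cls{X_0}$ and
$Y_0\subseteq\cls{X_0Y_i}$, and let $I\subseteq[k]$ be the set of
admissible premises.

\begin{lem}\label{lem:proper}
Let $L\neq\emptyset$ entail the conclusion properly. Then:
\begin{enumerate}
\item a transaction that witnesses some premise in $L$ and violates
none of them witnesses the conclusion;
\item a transaction that violates the conclusion violates every premise
in $L$;
\item $L\subseteq I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is Lemma~\ref{lem:strict} for a single transaction.

(2) Let $Z$ violate the conclusion, and put
$\D=\g\cdot[n]+(1-\g)\cdot Z$. For $0\leq i\leq k$ we have
$w_i(\D)=(1-\g)(\g+w_i(Z))\geq0$, with equality exactly when $Z$
violates $X_i\to Y_i$. Thus $w_0(\D)=0$, and Lemma~\ref{lem:strict}
forces $w_i(\D)=0$ for all $i\in L$.

(3) Let $i\in L$. The empty set does not entail the conclusion, so
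$\cls{X_0}$ violates it. By (2), $\cls{X_0}$ violates premise $i$,
whence $X_i\subseteq\cls{X_0}$. On the other hand, $\cls{X_0Y_i}$ does
not violate premise~$i$. By (2) it does not violate the conclusion,
whence $Y_0\subseteq\cls{X_0Y_i}$.
\end{proof}

Property (1), and property (2) with ``some'' in place of ``every'', are
the conditions that govern entailment in Adams' logic of
conditionals~\cite{Adams}, where probabilities tend to~$1$.

\subsection{Counterexamples for admissible premises}

The following lemma serves for the converse direction of both main
theorems.

\begin{lem}\label{lem:split}
If $L\subseteq I$ does not entail the conclusion, then some dataset
$\D$ avoids $X_0$ and has $w_i(\D)>0$ for all $i\in L$.
\end{lem}

\begin{proof}
Let $i\in L$, and let $Z$ be a transaction containing $X_0$. We claim
that $w_i(Z)\leq w_0(Z)$. This is clear if $Z$ witnesses the
conclusion. Otherwise $Z$ contains $\cls{X_0}$ but not $Y_0$. By
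admissibility it contains $X_i$ but not $Y_i$, and both sides
equal~$-\g$.

Now write a counterexample as $\E+\D$, where $\E$ consists of its
transactions that contain $X_0$. Then
$w_i(\E)\leq w_0(\E)=w_0(\E+\D)<0$, whereas $w_i(\E+\D)\geq0$. Hence
$w_i(\D)>0$.
\end{proof}

\section{Low thresholds}

We begin with the easiest range. The dataset in the proof resembles
one used in \cite{Bal} for two premises.

\begin{thm}[{\cite[Section~4]{ABP}}]\label{th:low}
If $\g<1/k$, the following are equivalent:
\begin{enumerate}
\item $\B,\Sigma_{[k]}\models_\g X_0\to Y_0$;
\item $\B,X_i\to Y_i\models_\g X_0\to Y_0$ for some $i\in[k]$;
\item $Y_0\subseteq\cls{X_0}$, or some $i\in[k]$ has
$X_i\subseteq\cls{X_0}$ and $X_0Y_0\subseteq\cls{X_iY_i}$.
\end{enumerate}
\end{thm}

\begin{proof}
(3)${}\Rightarrow{}$(2) If $Y_0\subseteq\cls{X_0}$, no premise is
needed. Otherwise the inclusions give $s_\D(X_0)\leq s_\D(X_i)$ and
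$s_\D(X_0Y_0)\geq s_\D(X_iY_i)$, so $w_0(\D)\geq w_i(\D)$ for all $\D$.

(2)${}\Rightarrow{}$(1) is immediate.

(1)${}\Rightarrow{}$(3) Let $L$ entail the conclusion properly. If
$L=\emptyset$, then $Y_0\subseteq\cls{X_0}$. Otherwise, the dataset
$\D=\sum_{i\in L}\cls{X_iY_i}$ gives each premise in $L$ slack at least
$1-\g|L|>0$. By Lemma~\ref{lem:strict}, $w_0(\D)>0$, so some
$\cls{X_iY_i}$ with $i\in L$ witnesses the conclusion. By
Lemma~\ref{lem:proper}(3), $X_i\subseteq\cls{X_0}$.
\end{proof}

\section{High thresholds}

\subsection{Enforcing homogeneity}

\begin{defi}[\cite{ABP}]
The set $\Sigma_L$ \emph{enforces homogeneity} for $\B$ if each
transaction that violates none of its members either witnesses all of
them or covers none.
\end{defi}

The main theorems refer to the following conditions on a non-empty
$L\subseteq[k]$:
\begin{itemize}
\item[(a)] $\Sigma_L$ enforces homogeneity for $\B$;
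\item[(b)] $\bigcup_{i\in L}X_i\subseteq\cls{X_0}\subseteq
\cls{\bigcup_{i\in L}X_iY_i}$;
\item[(c)] $Y_0\subseteq\bigcap_{i\in L}\cls{X_0Y_i}$.
\end{itemize}
They are a rewording of what we have already found:

\begin{lem}\label{lem:abc}
A non-empty $L$ satisfies \textup{(a)--(c)} if and only if
$L\subseteq I$ and
\begin{itemize}
\item[\textup{(H)}] every transaction that witnesses some premise in
$L$ and violates none of them contains $X_0$.
\end{itemize}
\end{lem}

\begin{proof}
Condition (c) and the first inclusion in (b) say exactly that
$L\subseteq I$; assume this. Under (a) and (b), a transaction as in (H)
witnesses all premises in $L$, so it contains
$\cls{\bigcup_{i\in L}X_iY_i}\supseteq X_0$. Conversely, assume (H). A
transaction that covers some premise in $L$ and violates none contains
$\cls{X_0}$, so it covers, and therefore witnesses, all of them. This
is (a). Applying (H) to $\cls{\bigcup_{i\in L}X_iY_i}$ gives the second
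inclusion in (b).
\end{proof}

\subsection{The characterization for high thresholds}

\begin{thm}[{\cite[Section~5]{ABP}}]\label{th:high}
If $\g\geq(k-1)/k$, the following are equivalent:
\begin{enumerate}
\item $\B,\Sigma_{[k]}\models_\g X_0\to Y_0$;
\item $\B,\Sigma_L\models_\g X_0\to Y_0$ holds properly for some
$L\subseteq[k]$;
\item $Y_0\subseteq\cls{X_0}$, or some non-empty $L\subseteq[k]$
satisfies \textup{(a)--(c)}.
\end{enumerate}
\end{thm}

\begin{proof}
(1)${}\Rightarrow{}$(2) Take a minimal $L$.

(2)${}\Rightarrow{}$(3) If $L=\emptyset$, then $Y_0\subseteq\cls{X_0}$.
Otherwise Lemma~\ref{lem:proper} gives (H) and $L\subseteq I$, and
Lemma~\ref{lem:abc} applies.

(3)${}\Rightarrow{}$(1) We may assume that a non-empty $L\subseteq I$
satisfies (H). Let $\ell=|L|$, and let $Z$ be a transaction not
containing $X_0$. If $Z$ witnesses no premise in $L$, then
$\sum_{i\in L}w_i(Z)\leq0$. If it witnesses one, then by (H) it
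violates another, and
\[
\sum_{i\in L}w_i(Z)\leq(\ell-1)(1-\g)-\g=\ell-1-\ell\g\leq0,
\]
because $\g\geq(k-1)/k\geq(\ell-1)/\ell$. So
$\sum_{i\in L}w_i(\D)\leq0$ for every $\D$ that avoids $X_0$. By
Lemma~\ref{lem:split}, $L$ entails the conclusion.
\end{proof}

\subsection{A polynomial-time algorithm}

Condition (H) also removes the need to try all subsets $L$. The
deletion loop below is in the style of the consistency test of
Goldszmidt and Pearl~\cite{GP} for defeasible rules. It is not used
elsewhere in the proofs.

\begin{cor}\label{cor:poly}
For $\g\geq(k-1)/k$, whether $\B,\Sigma_{[k]}\models_\g X_0\to Y_0$ can
be decided in time polynomial in $n$, $k$ and $|\B|$.
\end{cor}

\begin{proof}
Let $C_L(X)$ be the closure of $X$ under $\B$ together with the
classical implications $X_i\Rightarrow Y_i$, $i\in L$. Forward chaining
computes it in polynomial time. For $i\in L$, the set $C_L(X_i)$ is the
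least transaction that witnesses premise $i$ and violates no premise
in~$L$. So (H) says that $X_0\subseteq C_L(X_i)$ for all $i\in L$.

Accept if $Y_0\subseteq\cls{X_0}$. Otherwise start with $L=I$ and, as
long as some $i\in L$ has $X_0\not\subseteq C_L(X_i)$, delete that $i$.
The final $L$ satisfies (H). Since $C_L(X)$ is monotone in $L$, no
element of a subset of $I$ satisfying (H) is ever deleted. By
Lemma~\ref{lem:abc} and Theorem~\ref{th:high}, the entailment holds if
and only if the final $L$ is non-empty. In all, we compute $O(k^2)$
closures.
\end{proof}

\section{Intervening thresholds}

\subsection{The critical threshold}

\begin{defi}[\cite{ABP}]
Let $L\subseteq[k]$ be non-empty. For a transaction $Z$, let $U_Z$ and
$W_Z$ be the sets of premises in $L$ that $Z$ covers and witnesses,
respectively. The \emph{critical threshold} of $L$ is
\[
\g^*(L)=\inf_\lambda\,\max_Z\,r(\lambda,Z),
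\qquad
r(\lambda,Z)=\frac{\sum_{i\in W_Z}\lambda_i}{\sum_{i\in U_Z}\lambda_i}.
\]
Here $\lambda$ ranges over the probability vectors indexed by $L$, and
$Z$ over the transactions not containing $X_0$. Both $0/0$ and an empty
maximum are read as~$0$.
\end{defi}

This is the number written $\g^*(\Sigma_L,\cls{X_0})$ in \cite{ABP}.
The next lemma is the only place where we go beyond counting. Its proof
adapts the classical nearest-point proof of the minimax
theorem~\cite{vNM}; a sum of squared deficits is used in a similar way
in~\cite{BvN}.

\begin{lem}\label{lem:squares}
If $\g<\g^*(L)$, then some dataset avoids $X_0$, satisfies $\Sigma_L$,
and gives positive slack to at least one premise in $L$.
\end{lem}

\begin{proof}
Write $\g^*=\g^*(L)$, and let
$v_i(\D)=s_\D(X_iY_i)-\g^*s_\D(X_i)$ be the slack at threshold $\g^*$.
Let $T$ be the set of transactions that cover some premise in $L$ and
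do not contain $X_0$. For every non-zero $\lambda\geq0$, the definition
of $\g^*$ provides a $Z\not\supseteq X_0$ with
$r(\lambda,Z)\geq\g^*>0$, since $r$ is unchanged by scaling $\lambda$.
For that $Z$,
\begin{equation}\label{eq:reply}
Z\in T\quad\text{and}\quad\sum_{i\in L}\lambda_iv_i(Z)\geq0.
\end{equation}
In particular $T\neq\emptyset$. The datasets of total multiplicity $1$
on $T$ form a compact set. Among them, choose $\D$ minimizing the
continuously differentiable function
\[
F(\D)=\sum_{i\in L}\max\{0,-v_i(\D)\}^2,
\]
and put $\lambda_i=\max\{0,-v_i(\D)\}$. If $\lambda\neq0$, take $Z$ as
in \eqref{eq:reply}. The derivative of $F((1-t)\D+tZ)$ at $t=0$ is
\[
-2\sum_{i\in L}\lambda_i\bigl(v_i(Z)-v_i(\D)\bigr)
\leq-2\sum_{i\in L}\lambda_i^2<0,
\]
against the choice of $\D$. So $v_i(\D)\geq0$ for all $i\in L$, and
$w_i(\D)\geq(\g^*-\g)s_\D(X_i)\geq0$. The last inequality is strict for
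any premise covered by a transaction of $\D$, and there is one by the
definition of~$T$.
\end{proof}

\subsection{The characterization for all thresholds}

\begin{thm}[{\cite[Section~6]{ABP}}]\label{th:all}
For every $\g\in(0,1)$, the following are equivalent:
\begin{enumerate}
\item $\B,\Sigma_{[k]}\models_\g X_0\to Y_0$;
\item $\B,\Sigma_L\models_\g X_0\to Y_0$ holds properly for some
$L\subseteq[k]$;
\item $Y_0\subseteq\cls{X_0}$, or some non-empty $L\subseteq[k]$
satisfies \textup{(a)--(c)} and
\begin{itemize}
\item[\textup{(d)}] $\cls{X_0}=\cls{\emptyset}$ or $\g\geq\g^*(L)$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
If $\cls{X_0}=\cls{\emptyset}$, every transaction contains $X_0$ and
$\g^*(L)=0$. So (d) just says $\g\geq\g^*(L)$.

(1)${}\Rightarrow{}$(2) Take a minimal $L$.

(2)${}\Rightarrow{}$(3) We may assume $L\neq\emptyset$.
Lemmas~\ref{lem:proper} and~\ref{lem:abc} give (a)--(c). If (d) failed,
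the dataset of Lemma~\ref{lem:squares}, which has $w_0=0$, would
contradict Lemma~\ref{lem:strict}.

(3)${}\Rightarrow{}$(1) We may assume that a non-empty $L\subseteq I$
satisfies (d). Suppose that it does not entail the conclusion, and take
$\D$ from Lemma~\ref{lem:split}. Then $s_\D(X_i)>0$ for all $i\in L$,
and $c=\min_{i\in L}s_\D(X_iY_i)/s_\D(X_i)$ exceeds $\g$. For every
probability vector $\lambda$,
\[
c\leq\frac{\sum_{i\in L}\lambda_is_\D(X_iY_i)}
          {\sum_{i\in L}\lambda_is_\D(X_i)}
\leq\max_{Z\not\supseteq X_0}r(\lambda,Z),
\]
because the middle term is the average of $r(\lambda,Z)$ over the
transactions of $\D$, each weighted by its multiplicity times
$\sum_{i\in U_Z}\lambda_i$. Hence $\g^*(L)\geq c>\g$, contradicting~(d).
\end{proof}

The last step used only $L\subseteq I$ and (d). Moreover, $\g^*(L)$
cannot increase when $L$ grows, since $\lambda$ can be padded with
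zeros. So the choice of $L$ can be dispensed with: the entailment holds
if and only if $Y_0\subseteq\cls{X_0}$, or $I\neq\emptyset$ and
$\g\geq\g^*(I)$.

\subsection{An example from matrix games}

One may ask whether Lemma~\ref{lem:squares} could be replaced by more
counting. The following example shows that any proof of
Theorem~\ref{th:all} also proves the minimax theorem for $0/1$
matrices.

\begin{exa}
Let $M$ be a $k\times m$ matrix of zeros and ones, and let
$\B=\emptyset$. On the attributes $a_1,\ldots,a_m,b$, consider the
conclusion $a_1\cdots a_m\to b$ and the premises $\emptyset\to Y_i$,
where $Y_i=\{b\}\cup\{a_t:M_{it}=0\}$. All premises are admissible. The
maximal transactions not containing $X_0$ are the sets $Z_t$ that omit
only $a_t$, and $Z_t$ witnesses premise $i$ exactly when $M_{it}=1$.
Hence
\[
\g^*([k])=\min_\lambda\max_t\sum_i\lambda_iM_{it}.
\]
For $0<\g<\g^*([k])$, the theorem says that the entailment fails. Take
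the dataset of Lemma~\ref{lem:split}, enlarge each of its transactions
to some $Z_t$, and normalize. The result is a probability vector $p$
with $\sum_tM_{it}p_t>\g$ for every $i$. This is the non-trivial half
of the minimax theorem for~$M$.
\end{exa}

\section{Closing remarks}

A second question in \cite[Section~7]{ABP} is whether (a)--(c) force
the entailment from $L$ to be proper. As suspected there, they do not.
With $\B=\emptyset$, the premises $A\to BC$ and $A\to BD$ satisfy all
three conditions for the conclusion $A\to B$, which follows from either
one alone. However, properness at high thresholds can be decided in
polynomial time: apply Corollary~\ref{cor:poly} to the whole set of
premises, and again with each premise omitted in turn.

For intervening thresholds, deciding entailment reduces to comparing
$\g$ with the single number $\g^*(I)$. Its definition ranges over a
possibly exponential number of transactions, and we leave open the
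complexity of that comparison.

\end{document}
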